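\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}_0}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\Neu}{\mathrm{Neu}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Bose-Einstein Condensation Beyond the Gross-Pitaevskii Regime
without Unitary Renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Adhikari, Brennecke and Schlein on $N$
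bosons in the unit torus with scattering length of order $N^{\kappa-1}$. It
covers the ground state energy, condensation and all moments of the number of
excitations, for $0<\kappa<1/7$ and with errors of order $N^{7\kappa}$. The main
tool is a non-self-adjoint version of the number of excitations, which satisfies
an exact pull-through formula with the singular part of the Hamiltonian.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Lambda=\bR^3/\bZ^3$ and let $V\in L^3(\bR^3)$ be non-negative, radial and
compactly supported, with scattering length $\fa>0$. We study $N$ bosons in
$\Lambda$ with Hamiltonian
\begin{equation}\label{eq:HN}
H_N=\sum_{i=1}^N-\Delta_{x_i}
+\sum_{1\le i<j\le N}N^{2-2\kappa}V\big(N^{1-\kappa}(x_i-x_j)\big)
\end{equation}
on the space $L^2_s(\Lambda^N)$ of symmetric functions, and we write $E_N$ for
its ground state energy. The value $\kappa=0$ is the Gross-Pitaevskii regime. For
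$\kappa>0$ the energy per particle is of order $N^\kappa$, so that it exceeds the
spectral gap of the Laplacian.

The condensate wave function is $\ph_0=1$. The particles outside the condensate
are counted by
\[
\cN_+=\sum_{i=1}^N\big(1-|\ph_0\rangle\langle\ph_0|\big)_i .
\]

\begin{theorem}\label{thm:main}
Let $V$ be as above and $0<\kappa<1/7$. There is $C>0$ such that, for $N$ large
enough,
\begin{gather}
\big|E_N-4\pi\fa N^{1+\kappa}\big|\le CN^{7\kappa},\label{eq:energy}\\
\cN_+\le H_N-E_N+CN^{7\kappa}.\label{eq:bec}
\end{gather}
Moreover, for every $k\in\bN$ there are $C_k,N_k>0$ such that
\begin{equation}\label{eq:moments}
\langle\psi,\cN_+^k\psi\rangle\le C_k\big(\zeta+N^{7\kappa}\big)^k
\end{equation}
for all $N\ge N_k$, all $\zeta\ge0$ and all normalized
$\psi=\chi(H_N\le E_N+\zeta)\psi$.
\end{theorem}

This contains the main theorem of Adhikari, Brennecke and Schlein
\cite[Theorem~1.1]{ABS}. That theorem concerns $0<\kappa<1/43$ and makes three
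assertions, for every $\eps>0$. (It is stated on the Fock space of excitations,
whose number operator corresponds to our $\cN_+$.)
\begin{itemize}
\item[i)] The estimate \eqref{eq:energy} holds with error $CN^{43\kappa+\eps}$.
\item[ii)] If $\|\psi\|=1$ and $\|(H_N-E_N)\psi\|\le\zeta$, then
$\langle\psi,\cN_+\psi\rangle
\le C[\zeta+\zeta^2N^{13\kappa+\eps-1}+N^{43\kappa+4\eps}]$. This follows from
\eqref{eq:bec}, because $\langle\psi,(H_N-E_N)\psi\rangle\le\zeta$.
\item[iii)] The estimate \eqref{eq:moments} holds with
$C[N^{20\kappa+\eps}\zeta^2+N^{44\kappa+2\eps}]^k$ on the right. This follows
from \eqref{eq:moments}, because $\zeta\le1+\zeta^2$.
\end{itemize}
The proof in \cite{ABS} conjugates $H_N$ with three unitaries, whose generators
are quadratic, cubic and quartic in creation and annihilation operators. It also
yields weighted energy estimates for the conjugated states. These are not part of
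the theorem, and we do not reprove them.

\smallskip

Condensation for $\kappa=0$ was first proved by Lieb and Seiringer \cite{LS}. For
$\kappa>0$, parts of the theorem of \cite{ABS} have since been simplified or
improved. Brennecke, Brooks, Caraci and Oldenburg \cite{BBCO} gave a short proof
that $\langle\cN_+\rangle=o(N)$ in the ground state for $\kappa<1/20$, taking an
upper bound on $E_N$ from Brooks \cite{Br}. Chong, Liang and Nam \cite{CLN}
proved condensation for $\kappa<2/11$ using Neumann boxes. Their energy error is
larger than $N^{1/2}$, so it does not give i) or ii) for small $\kappa$. Fournais
\cite{F} reached $\kappa<2/5$ by a localization with smooth cutoffs and a
modified kinetic energy. His lower bound and the upper bound of \cite{Br}
together give i) and ii) with error $N^{5\kappa/2}$, which is better than ours.
Junge \cite{J} went slightly beyond $\kappa=2/5$, using free energy bounds of
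Lee-Huang-Yang precision. Condensation in the thermodynamic limit is announced in
the preprints \cite{OAI}.

As for higher moments, exponential bounds are known when $\kappa=0$
\cite{NR,BBR}. We know of no proof of iii) other than the original one.

\smallskip

Our proof has two steps, and it quotes no many-body result. The first step is the
lower bound
$H_N\ge4\pi\fa N^{1+\kappa}+\cN_+-CN^{5\kappa/2}\log N$. It is stated in
Section~\ref{sec:fock} and proved in Section~\ref{sec:neumann}. Up to the
logarithm this is the bound of \cite{F}, and we obtain it by a short arrangement
of known ideas. In a small Neumann box we complete the square in the potential as
in Nam, Napi\'orkowski, Ricaud and Triay \cite{NNRT}, who adapted an idea of
Brietzke, Fournais and Solovej \cite{BFS}. We handle the boundary with mirror
images, as was done in \cite{HHNST}. The resulting Lemma~\ref{lm:box} is of the
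type proved by Boccato and Seiringer \cite{BS} with unitary transformations and,
with a larger error, in \cite{CLN} by completing squares. We add up the boxes
following Lieb and Yngvason \cite{LY} and \cite{F,CLN}. Finally we recover
$\cN_+$ by averaging over translations of the boxes. Such averages go back to
\cite{CLY} and are used in \cite{BFS,F}. That an average of sharp Neumann
partitions retains the gap is the idea of \cite{J}; on the torus it reduces to
one Fourier coefficient.

The second step, in Section~\ref{sec:ren}, gives both the upper bound and the
moments. Let $B$ create correlated pairs out of the condensate. In the spirit of
\cite{Br,BBCO}, we write $H_N$ as a square plus a controlled remainder. The
singular part of the square is built from the operators $c_p=e^Ba_pe^{-B}$. These
annihilate the pair state $e^B\ph_0^{\otimes N}$, a trial state of the kind used
in \cite{LHY,GA}, and this gives the upper bound. They also lower the operator
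\[
e^B\cN_+e^{-B}=\cN_+-2B
\]
by exactly one. Its powers can therefore be moved through the singular part of
$H_N$ with no commutator error. The operator is not self-adjoint, but after
adding a constant it is a small relative perturbation of a positive one, and that
is enough. To our knowledge this use of $\cN_+-2B$ is new. In
Section~\ref{sec:proof} we conclude by taking a supremum over the spectral
subspace, as in \cite{BBCS,ABS}. At no point is $H_N$ conjugated with an
exponential.

\section{The Hamiltonian in Fock Space}\label{sec:fock}

Constants $C$ may depend on $V$, $\kappa$ and $k$, but not on $N$ or $\zeta$, and
$N$ is always large. Relations involving Hamiltonians are meant for quadratic
forms on the Sobolev space $H^1$. We abbreviate
\[
\lambda=N^\kappa,\qquad e_N=4\pi\fa N^{1+\kappa}.
\]

Let $\cH_n=L^2_s(\Lambda^n)$. On $\bigoplus_n\cH_n$ we have the creation and
annihilation operators $a^*(h)$ and $a(h)$, with
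$[a(h),a^*(h')]=\langle h,h'\rangle$. For $p\in2\pi\bZ^3$ we put
$\ph_p(x)=e^{ip\cdot x}$ and $a_p=a(\ph_p)$. In position space we use
$\check a_x=\sum_pe^{ip\cdot x}a_p$, that is,
$\check a_x\xi=\sqrt n\,\xi(x,\cdot)$ for $\xi\in\cH_n$. With
$\Lambda_+^*=2\pi\bZ^3\setminus\{0\}$ we have
$\cN_+=\sum_{p\in\Lambda_+^*}a_p^*a_p$. This operator commutes with $a_0$, and for
$h\perp\ph_0$
\begin{equation}\label{eq:abounds}
\|a(h)\xi\|\le\|h\|\,\|\cN_+^{1/2}\xi\|,\qquad
\|a^*(h)\xi\|\le\|h\|\,\|(\cN_++1)^{1/2}\xi\| .
\end{equation}
On $\cH_n$ we have $a_0^{*2}a_0^2=(n-\cN_+)(n-\cN_+-1)$, and hence
\begin{equation}\label{eq:a0}
0\le n^2-a_0^{*2}a_0^2\le n(2\cN_++1).
\end{equation}

For $s>0$ let $V_s(x)=s^{-2}V(x/s)$, so that $\|V_s\|_1=s\|V\|_1$. The potential
in \eqref{eq:HN} is $V_s$ with $s=\lambda/N$. Let $f$ be the solution of
$(-\Delta+\frac12V_s)f=0$ on $\bR^3$ that tends to one at infinity, and put
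$w=1-f$ and $g=V_sf$. These functions are radial and satisfy
(see \cite[Appendix~C]{LSSY})
\begin{equation}\label{eq:scat}
0\le w\le1,\qquad \int g=8\pi\fa s,\qquad
w(x)=\int\frac{g(y)}{8\pi|x-y|}\,dy .
\end{equation}
In particular $\hat g(p)=\int g(x)e^{-ip\cdot x}dx$ is real and even, and
$|\hat g(p)|\le Cs$. On the torus, $f$ and $w$ will only be evaluated on the
support of $V_s$, which lies in a small ball around the origin.

Set $d_{xy}=\check a_x\check a_y-f(x-y)a_0^2$. Expanding $d_{xy}^*d_{xy}$ gives
the following identity for the interaction, which is the square used in
\cite{NNRT}:
\begin{equation}\label{eq:square}
\begin{split}
\sum_{i<j}V_s(x_i-x_j)={}&\frac12\iint V_s(x-y)\,d_{xy}^*d_{xy}\,dxdy
-\frac12\,a_0^{*2}a_0^2\iint(gf)(x-y)\,dxdy\\
&+\frac12\iint g(x-y)\big(\check a_x^*\check a_y^*a_0^2+\hc\big)\,dxdy .
\end{split}
\end{equation}
We use it twice, once on the torus and once in a cube. The second use leads to
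the next proposition, whose proof is given in Section~\ref{sec:neumann}.

\begin{prop}\label{prop:lower}
For $N$ large enough, $H_N\ge e_N+\cN_+-C\lambda^{5/2}\log N$.
\end{prop}

\section{Renormalized Number of Excitations}\label{sec:ren}

In this section $s=\lambda/N$, and we work on the spaces $\cH_n$ with $n\le N$.
We fix a momentum cutoff and a weight,
\[
K=\lambda^2,\qquad W=\cN_++K^3 .
\]

Let $A$ be an operator between two spaces on which $\cN_+$ acts, and let
$\mathbf 1_j=\chi(\cN_+=j)$. For $\theta>0$ and $u\in\bR$ we write
$A=\cO(\theta W^u)$ if
\[
\mathbf 1_iA\mathbf 1_j=0\ \text{ for }|i-j|>C,\qquad
\|\mathbf 1_iA\mathbf 1_j\|\le C\theta\,(j+K^3)^u\ \text{ for all }i,j .
\]
If $|i-j|\le C$, the ratio $(i+K^3)/(j+K^3)$ differs from one by at most
$CK^{-3}$. Hence such bounds pass to adjoints and multiply under composition. For
the same reason, for each fixed $v\in\bR$ they imply
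\begin{equation}\label{eq:rules}
\|W^vA\xi\|\le C\theta\|W^{u+v}\xi\|,\qquad
[W^v,A]=\cO(K^{-3}\theta W^{u+v}).
\end{equation}

\begin{lemma}\label{lm:pair}
If $\sup_p|\tau_p|\le C\theta$ and $\sum_p|\tau_p|^2\le C\theta^2K^3$, then
\[
\sum_{p\in\Lambda_+^*}\tau_p\,a_p^*a_{-p}^*a_0^2=\cO(N\theta W).
\]
\end{lemma}

\begin{proof}
The operator raises $\cN_+$ by two, and $\|a_0^2\|\le N$. By Cauchy-Schwarz,
\[
\Big|\sum_{p\ne0}\tau_p\langle a_p\xi',a_{-p}^*\xi\rangle\Big|^2
\le\|\cN_+^{1/2}\xi'\|^2\sum_{p\ne0}|\tau_p|^2\big(\|a_{-p}\xi\|^2+\|\xi\|^2\big)
\le C\theta^2\|W^{1/2}\xi'\|^2\|W^{1/2}\xi\|^2 .\qedhere
\]
\end{proof}

We describe the correlations by the function
$\eta(x)=\sum_p\eta_pe^{ip\cdot x}$, where
\[
\eta_p=-\frac{\hat g(p)}{2p^2}\ \text{ for }|p|>K,\qquad
\eta_p=0\ \text{ for }|p|\le K .
\]
Since $g\in L^2$, we have $\eta\in H^1(\Lambda)$. Moreover,
\begin{equation}\label{eq:eta}
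|\eta_p|\le\frac{Cs}{p^2},\qquad \|\eta\|_2^2\le\frac{Cs^2}{K}=\frac{C}{N^2},
\qquad |\eta+w|\le CsK\ \text{ on }\operatorname{supp}V_s .
\end{equation}
The first two bounds follow from $|\hat g|\le Cs$. For the third, let
$G_\Lambda(x)=\sum_{p\ne0}p^{-2}e^{ip\cdot x}$. The function
$G_\Lambda(x)-(4\pi|x|)^{-1}$ has constant Laplacian for $|x|<1$, so it is
bounded for $|x|\le1/2$. By \eqref{eq:scat}, $\frac12G_\Lambda*g$ therefore
differs from $w$ by at most $Cs$ on $\operatorname{supp}V_s$. It differs from
$-\eta$ by at most $Cs\sum_{0<|p|\le K}p^{-2}\le CsK$.

We now define, for $p\in\Lambda_+^*$,
\[
B=\frac12\sum_{q\in\Lambda_+^*}\eta_q\,a_q^*a_{-q}^*a_0^2,\qquad
c_p=a_p-\eta_p\,a_{-p}^*a_0^2,\qquad Z=W-2B .
\]
The operators $B$ and $Z$ conserve the number of particles. They preserve $H^1$,
because $\eta\in H^1$. From $[c_p,\cN_+]=a_p+\eta_pa_{-p}^*a_0^2$ and
$[c_p,B]=\eta_pa_{-p}^*a_0^2$ we obtain the pull-through formula
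\begin{equation}\label{eq:pull}
c_pZ=(Z+1)c_p .
\end{equation}
Lemma~\ref{lm:pair} with $\theta=s/K^2$ shows that $Z$ is close to $W$:
\begin{equation}\label{eq:ZW}
Z=W+\cO(\lambda^{-3}W).
\end{equation}

To write $H_N$ as a square we introduce the Hilbert space
\[
\cX=\ell^2(\Lambda_+^*;\cH_{N-1})\oplus L^2(\Lambda^2;\cH_{N-2}).
\]
The operators $\cN_+$, $W$ and $Z$ act on $\cX$ pointwise in $p$ and in $(x,y)$.
Let $J$ be the operator equal to $1$ on the first summand and to $2$ on the
second. With $\check c_x=\sum_{p\ne0}e^{ip\cdot x}c_p$, we define
$D:\cH_N\cap H^1\to\cX$ by
\[
D\psi=\big(|p|\,c_p\psi\big)_p\oplus
\Big(\sqrt{V_s(x-y)/2}\;\check c_x\check c_y\psi\Big)_{x,y}.
\]
By \eqref{eq:pull},
\begin{equation}\label{eq:DZ}
DZ=(Z+J)D .
\end{equation}

\begin{prop}\label{prop:factor}
There are $S:\cH_N\to\cX$ and $R=R^*:\cH_N\to\cH_N$ such that
\[
H_N-e_N=(D+S)^*(D+S)+R,\qquad S=\cO(\lambda^{1/2}W^{1/2}),\qquad
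R=\cO(\lambda W).
\]
\end{prop}

\begin{proof}
We set
$S\psi=0\oplus\big(\sqrt{V_s(x-y)/2}\,(d_{xy}-\check c_x\check c_y)\psi\big)_{x,y}$,
so that
\[
(D+S)^*(D+S)=\sum_{p\ne0}p^2c_p^*c_p
+\frac12\iint V_s(x-y)\,d_{xy}^*d_{xy}\,dxdy .
\]
The definition of $\eta$ gives $\sum_pp^2\eta_p^2=-\frac12\int g\eta$ and
\[
\sum_{p\ne0}p^2c_p^*c_p=\sum_pp^2a_p^*a_p
+\frac12\sum_{|p|>K}\hat g(p)\big(a_p^*a_{-p}^*a_0^2+\hc\big)
+a_0^{*2}a_0^2\sum_pp^2\eta_p^2\,(a_p^*a_p+1).
\]
The last line of \eqref{eq:square} equals
$\frac12\sum_p\hat g(p)(a_p^*a_{-p}^*a_0^2+\hc)$, where the sum includes $p=0$.
Since $\hat g(0)-\frac12\int gf=4\pi\fa s+\frac12\int gw$ and $e_N=4\pi\fa sN^2$,
the asserted identity holds with
\[
\begin{split}
R={}&\frac12\sum_{0<|p|\le K}\hat g(p)\big(a_p^*a_{-p}^*a_0^2+\hc\big)
+4\pi\fa s\,\big(a_0^{*2}a_0^2-N^2\big)\\
&+a_0^{*2}a_0^2\Big[\frac12\int g\,(w+\eta)-\sum_pp^2\eta_p^2\,a_p^*a_p\Big].
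\end{split}
\]
The first line is $\cO(\lambda W)$, by Lemma~\ref{lm:pair} with $\theta=s$ and by
\eqref{eq:a0}. The second line commutes with $\cN_+$. By \eqref{eq:eta} its
absolute value is at most $C\lambda^2(K+K^{-2}\cN_+)\le CW$. Thus
$R=\cO(\lambda W)$.

To bound $S$, let $t_x=a^*(\eta(\cdot-x))\,a_0^2$. Then
$\check a_x=\check c_x+a_0+t_x$ and $[\check c_x,t_y]=\eta(x-y)a_0^2$. Writing
$\check a_x\check a_y=\check c_x(\check c_y+a_0+t_y)+(a_0+t_x)\check a_y$, we find
\[
d_{xy}-\check c_x\check c_y=(a_0+t_y)\,\check c_x+(a_0+t_x)(\check a_y-a_0)
+a_0t_x+(\eta+w)(x-y)\,a_0^2 .
\]
Each term changes $\cN_+$ by at most two. By \eqref{eq:abounds} and
\eqref{eq:eta}, $\|t_x\xi\|\le C\|(\cN_++1)^{1/2}\xi\|$. Hence $a_0$ and $t_x$
have norm at most $C\sqrt N$. Since
$\int\|(\check a_x-a_0)\psi\|^2dx=\|\cN_+^{1/2}\psi\|^2$, we also have
\[
\int\Big(\|\check c_x\psi\|^2+\|(\check a_x-a_0)\psi\|^2+\|t_x\psi\|^2\Big)dx
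\le C\|W^{1/2}\psi\|^2 .
\]
Using the last bound in \eqref{eq:eta} and $(sKN)^2=K^3$, we conclude that
\[
\|S\psi\|^2\le C\|V_s\|_1\Big(N\|W^{1/2}\psi\|^2+K^3\|\psi\|^2\Big)
\le C\lambda\|W^{1/2}\psi\|^2 .\qedhere
\]
\end{proof}

The next proposition moves a power of $Z$ from one side of the Hamiltonian to the
other.

\begin{prop}\label{prop:move}
Let $k\in\bN$. For $N$ large enough and all $\psi\in\cH_N\cap H^1$,
\[
\langle Z^k\psi,(H_N-e_N)Z^k\psi\rangle
\le2\,\big|\langle Z^{2k}\psi,(H_N-e_N)\psi\rangle\big|
+C\lambda^{-2}\|W^{k+1/2}\psi\|^2 .
\]
\end{prop}

\begin{proof}
Put $\Phi=W^k(D+S)\psi$ and $\beta=\|W^{k+1/2}\psi\|$. For $0\le j\le2k$ let
\[
I_j=\langle Z^{2k-j}\psi,(H_N-e_N)Z^j\psi\rangle,\qquad
\Phi_j=W^{k-j}(D+S)Z^j\psi .
\]
Proposition~\ref{prop:factor} gives
\[
I_j=\langle\Phi_{2k-j},\Phi_j\rangle+\langle\psi,(Z^*)^{2k-j}RZ^j\psi\rangle .
\]
We show that this is almost independent of $j$. By \eqref{eq:DZ},
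\[
\Phi_j-\Phi=\big[W^{k-j}(Z+J)^j-W^k\big]D\psi+\big[W^{k-j}SZ^j-W^kS\big]\psi .
\]
By \eqref{eq:ZW} and $K^{-3}\le\lambda^{-3}$, both $Z^j$ and $(Z+J)^j$ are of the
form $W^j+\cO(\lambda^{-3}W^j)$. With \eqref{eq:rules}, the two brackets are
therefore $\cO(\lambda^{-3}W^k)$ and $\cO(\lambda^{-5/2}W^{k+1/2})$. Since
$\|W^kD\psi\|\le\|\Phi\|+C\lambda^{1/2}\beta$, we obtain
\[
\|\Phi_j-\Phi\|\le C\lambda^{-3}\big(\|\Phi\|+\lambda^{1/2}\beta\big).
\]
For the same reasons $(Z^*)^{2k-j}RZ^j=W^kRW^k+\cO(\lambda^{-2}W^{2k+1})$. Hence
\begin{equation}\label{eq:Ij}
\Big|I_j-\|\Phi\|^2-\langle W^k\psi,RW^k\psi\rangle\Big|
\le C\lambda^{-3}\big(\|\Phi\|^2+\lambda\beta^2\big).
\end{equation}
As $|\langle W^k\psi,RW^k\psi\rangle|\le C\lambda\beta^2$ and $\lambda\to\infty$,
the case $j=0$ yields $\|\Phi\|^2\le2|I_0|+C\lambda\beta^2$. Comparing the cases
$j=k$ and $j=0$ of \eqref{eq:Ij}, we arrive at
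$|I_k-I_0|\le C\lambda^{-3}(|I_0|+\lambda\beta^2)$, which implies the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with the upper bound on $E_N$. Let $\psi_0=e^B\ph_0^{\otimes N}$. The
exponential series terminates, and $\psi_0\ne0$ because its component with
$\cN_+=0$ is $\ph_0^{\otimes N}$. The commutators
$[a_p,B]=\eta_pa_{-p}^*a_0^2$ and $[W,B]=2B$ commute with $B$, so
$c_pe^B=e^Ba_p$ and $Ze^B=e^BW$. Therefore
\[
D\psi_0=0,\qquad Z\psi_0=K^3\psi_0 .
\]
The second equation and \eqref{eq:ZW} give $\|W\psi_0\|\le2K^3\|\psi_0\|$. The
first equation and Proposition~\ref{prop:factor} then give
\[
\langle\psi_0,(H_N-e_N)\psi_0\rangle=\|S\psi_0\|^2+\langle\psi_0,R\psi_0\rangle
\le C\lambda\langle\psi_0,W\psi_0\rangle\le C\lambda^7\|\psi_0\|^2 .
\]
Thus $E_N\le e_N+C\lambda^7$. Together with Proposition~\ref{prop:lower}, this
proves \eqref{eq:energy} and \eqref{eq:bec}.

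We turn to \eqref{eq:moments}, with $k\ge1$. Let $\cY$ be the range of
$\chi(H_N\le E_N+\zeta)$, and set
\[
M=\sup\big\{\|W^k\psi\|:\psi\in\cY,\ \|\psi\|=1\big\}.
\]
This is finite, since $W$ is bounded on $\cH_N$. Fix a normalized $\psi\in\cY$.
The vector $(H_N-e_N)\psi$ lies in $\cY$, and by \eqref{eq:energy} its norm is at
most $C(\zeta+\lambda^7)$. Hence
\[
\big|\langle Z^{2k}\psi,(H_N-e_N)\psi\rangle\big|
\le\|W^{-k}Z^{2k}\psi\|\,\|W^k(H_N-e_N)\psi\|\le C(\zeta+\lambda^7)M^2 .
\]
On the other hand, $H_N-e_N\ge W-2K^3$ by Proposition~\ref{prop:lower}. Since
$Z^k=W^k+\cO(\lambda^{-3}W^k)$,
\[
\langle Z^k\psi,(H_N-e_N)Z^k\psi\rangle
\ge\|W^{1/2}Z^k\psi\|^2-2K^3\|Z^k\psi\|^2
\ge\tfrac12\|W^{k+1/2}\psi\|^2-CK^3M^2 .
\]
We insert these two bounds into Proposition~\ref{prop:move} and absorb the term
containing $\lambda^{-2}$. With Jensen's inequality this gives
\[
\|W^k\psi\|^{2+1/k}\le\|W^{k+1/2}\psi\|^2\le C(\zeta+\lambda^7)M^2 .
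\]
Taking the supremum over $\psi$, we find $M^{1/k}\le C(\zeta+\lambda^7)$. Since
$\langle\psi,\cN_+^k\psi\rangle\le M$, this proves \eqref{eq:moments}. \qed

\section{Analysis of the Neumann Hamiltonian}\label{sec:neumann}

It remains to prove Proposition~\ref{prop:lower}. Let $\Omega=[0,1]^3$. On
symmetric functions in $H^1(\Omega^n)$ we consider the quadratic form
\[
\langle\psi,H^{\Neu}_{n,s}\psi\rangle
=\int_{\Omega^n}\Big(\sum_{i}|\nabla_i\psi|^2
+\sum_{i<j}V_s(x_i-x_j)|\psi|^2\Big).
\]
We define $a_0$, $\check a_x$ and $\cN_+$ as before, with $\Omega$ in place of
$\Lambda$. The relations \eqref{eq:abounds}, \eqref{eq:a0} and \eqref{eq:square}
remain valid.

\subsection{Energy in a Single Box}

\begin{lemma}\label{lm:box}
There are $\delta,C>0$, depending only on $V$, such that for $0<s\le1/2$ and
$0\le n\le\delta/s$,
\[
H^{\Neu}_{n,s}\ge4\pi\fa sn^2+\cN_+-C|\log s| .
\]
\end{lemma}

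\begin{proof}
We take $\delta\le1$; the constants below do not depend on $\delta$. Let $u_p$,
$p\in\pi\bN_0^3$, be the real orthonormal eigenfunctions of the Neumann
Laplacian, with eigenvalues $p^2$ and $u_0=1$. In this proof $a_p=a(u_p)$. Let
$T$ be the operator on $L^2(\Omega)$ with kernel $g(x-y)$, so that
$\|T\|\le8\pi\fa s$. Put $h_p=QTu_p$, where $Q=1-|u_0\rangle\langle u_0|$.
Dropping the term with $d_{xy}^*d_{xy}$ in \eqref{eq:square}, we get
\begin{equation}\label{eq:box1}
\begin{split}
H^{\Neu}_{n,s}-2\cN_+\ge{}&\Big[\langle u_0,Tu_0\rangle-\frac12\int gf\Big]
a_0^{*2}a_0^2+\big(a^*(h_0)a_0^*a_0^2+\hc\big)\\
&+\sum_{p\ne0}\Big[(p^2-2)a_p^*a_p
+\frac12\big(a_p^*a^*(h_p)a_0^2+\hc\big)\Big].
\end{split}
\end{equation}
The function $Tu_0$ takes values in $[0,8\pi\fa s]$ and equals $8\pi\fa s$
outside a boundary layer of volume $Cs$. Hence
$\langle u_0,Tu_0\rangle\ge8\pi\fa s-Cs^2$ and $\|h_0\|\le Cs^{3/2}$. By
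\eqref{eq:abounds}, the term containing $h_0$ is at least
$-C(ns)^{3/2}(\cN_++1)$.

For $p\ne0$ we have $p^2\ge\pi^2$. Completing the square, we bound the summand in
\eqref{eq:box1} from below by
\[
-\frac{a_0^{*2}\,a(h_p)a^*(h_p)\,a_0^2}{4(p^2-2)}
=-\frac{\|h_p\|^2+a^*(h_p)a(h_p)}{4(p^2-2)}\,a_0^{*2}a_0^2 .
\]
The operator $\sum_pa^*(h_p)a(h_p)$ is the second quantization of $QT^2Q$, so it
is at most $Cs^2\cN_+$. Thus the terms $a^*(h_p)a(h_p)$ cost at most
$C(ns)^2\cN_+$. For the remaining terms we claim that
\begin{equation}\label{eq:trace}
\sum_{p\ne0}\frac{\|h_p\|^2}{p^2-2}\le2\int gw+Cs^2|\log s| .
\end{equation}
Given \eqref{eq:trace}, the identity $\frac12\int gf+\frac12\int gw=4\pi\fa s$
yields
\[
H^{\Neu}_{n,s}\ge\big(4\pi\fa s-Cs^2|\log s|\big)a_0^{*2}a_0^2
+(2-C\delta)\cN_+-C .
\]
The lemma then follows from \eqref{eq:a0}, if $\delta$ is small enough.

We now prove \eqref{eq:trace}. We have $\|h_p\|\le\|Tu_p\|\le Cs$, and
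$(p^2-2)^{-1}-(p^2+1)^{-1}\le C|p|^{-4}$ is summable. Up to an error $Cs^2$, the
left side of \eqref{eq:trace} is therefore bounded by
\begin{equation}\label{eq:green}
\begin{split}
\sum_p\frac{\|Tu_p\|^2}{p^2+1}
&=\int_{\Omega^3}g(x-y)\,G(x,x')\,g(x'-y)\,dxdx'dy\\
&\le\int_{\Omega^2}G(x,x')\,(g*g)(x-x')\,dxdx' .
\end{split}
\end{equation}
Here $G$ is the kernel of $(1-\Delta)^{-1}$ with Neumann boundary conditions. By
the method of images,
\[
G(x,x')=\sum_{j\in\bZ^3}\frac{e^{-|x-x'_j|}}{4\pi|x-x'_j|},
\]
where $x'_j$ is the mirror image of $x'$ in the cube $\Omega+j$. For $j\ne0$, the
distance $|x-x'_j|$ is at least $|x-x'|$ and at least
$\rho(x)=\operatorname{dist}(x,\partial\Omega)$. Since
$\sum_je^{-|x-x'_j|}\le C$,
\[
G(x,x')\le\frac1{4\pi|x-x'|}
+C\min\Big\{\frac1{|x-x'|},\frac1{\rho(x)}\Big\}.
\]
By \eqref{eq:scat}, $\int(g*g)(z)\,(4\pi|z|)^{-1}dz=2\int gw\le Cs$ and
$\int g*g\le Cs^2$. Integrating first over $x'$, we see that \eqref{eq:green} is
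at most
\[
2\int gw+C\int_\Omega\min\{s,s^2/\rho(x)\}\,dx\le2\int gw+Cs^2|\log s| .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

With $\delta$ from Lemma~\ref{lm:box}, set
\[
L=\big\lceil2\sqrt{\lambda/\delta}\,\big\rceil,\qquad s=\lambda L/N,\qquad
\nu=N/L^3,\qquad m=\lfloor\delta/s\rfloor .
\]
As $N\to\infty$, we have $L\to\infty$ and $s\to0$, with $|\log s|\le\log N$. Also
$\nu s\le\delta/4$, so that $m\ge3\nu$.

We first remove the restriction on the number of particles and show that
\begin{equation}\label{eq:alln}
H^{\Neu}_{n,s}-\cN_+\ge4\pi\fa s\,(2\nu n-\nu^2)-C\log N
\qquad\text{for all }n\ge0 .
\end{equation}
For $n\le m$ this follows from Lemma~\ref{lm:box} and $n^2\ge2\nu n-\nu^2$. For
$n=m$ the lemma even gives $H^{\Neu}_{m,s}-\cN_+\ge8\pi\fa s\nu m$, because
$s(m^2-2\nu m)\ge sm^2/3$ is of order $1/s\gg|\log s|$. For general $n$, we split
the particles into groups of size $m$ and one smaller group, and we drop the
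interaction between different groups. Adding the bounds for the groups gives
\eqref{eq:alln}.

Next, we divide $\Lambda$ into $L^3$ cubes of side $1/L$. Let $P$ be the
orthogonal projection in $L^2(\Lambda)$ onto the functions that are constant on
each cube. We split the integral $\langle\psi,H_N\psi\rangle$ according to which
particle lies in which cube, and we drop the interaction between different cubes.
After rescaling, a cube with $n$ particles contributes $L^2H^{\Neu}_{n,s}$, to
which we apply \eqref{eq:alln}. The particle numbers of the cubes add up to
$N=\nu L^3$, and their operators $\cN_+$ add up to $\sum_i(1-P)_i$. Since
$4\pi\fa L^2s\nu N=e_N$, we obtain
\begin{equation}\label{eq:bracket}
H_N\ge e_N+L^2\sum_{i=1}^N(1-P)_i-CL^5\log N .
\end{equation}

Finally, we average \eqref{eq:bracket} over all translations of the partition.
The average $\overline P$ of $P$ commutes with translations, so it is diagonal in
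the basis $\ph_p$. Its eigenvalues are
\[
\langle\ph_p,\overline P\ph_p\rangle=\|P\ph_p\|^2
=\prod_{j=1}^3\Big(\frac{\sin(p_j/2L)}{p_j/2L}\Big)^2 .
\]
If $p\ne0$, then $|p_j|/2L\ge\pi/L$ for some $j$. The function $(\sin t/t)^2$
equals $1-t^2/3+O(t^4)$ near zero and stays away from one elsewhere. For $L$
large, the eigenvalue is therefore at most $1-L^{-2}$. Thus
$L^2(1-\overline P)\ge1-|\ph_0\rangle\langle\ph_0|$, and the average of
\eqref{eq:bracket} gives
\[
H_N\ge e_N+\cN_+-C\lambda^{5/2}\log N .
\]
This proves Proposition~\ref{prop:lower}. \qed

\end{document}
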